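\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lf}{\mathcal{L}}
\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\large\bf Conditional Symmetries, Dynkin Diagrams}\\
{\large\bf and G.C.T. Invariant Wave Functions}\\
{\large\bf for Homogeneous Vacuum Cosmologies in All Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}{\bf Abstract}\end{center}
\noindent
Vacuum cosmologies on an arbitrary unimodular Lie group of dimension $n\geq3$ are considered, with all $n(n+1)/2$ scale factors, the lapse and the shift retained. For Bianchi Type II, the conditional symmetries generated by automorphisms are known to reduce the Wheeler-DeWitt equation to an elliptic equation on the space of geometries. All the Lie algebras for which this happens are determined. The reduced equation is hyperbolic on an open set, unless the algebra has an abelian ideal of codimension one or is two-step nilpotent with $(p-1)(q-4)\leq4$. Here $p$ is the dimension of the derived algebra and $q$ the codimension of the centre. The strict inequality singles out Dynkin diagrams of types $A$, $D$, $E$. For every algebra obeying it, a wave function invariant under general coordinate transformations (G.C.T.s) is obtained from an integral on the corresponding split group. The Type II Bessel function is the case $A_1$. For Heisenberg algebras, solutions are given as determinants of Bessel functions, and the question of square integrability is settled.
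\end{titlepage}

\section{}
Spatial homogeneity turns the gravitational field into a mechanical system. Its coordinates are the scale factors $\gamma_{\alpha\beta}(t)$, while the lapse and the shift enforce the constraints. The linear constraints remove only the inner automorphisms of the symmetry algebra. A wave function of the spatial geometry alone calls for further conditions, the conditional symmetries of Kucha\v{r} \cite{Ku}.

Christodoulakis and Papadopoulos \cite{CP} imposed such conditions on the general Bianchi Type II model. The hyperbolic Wheeler-DeWitt equation became an ordinary one, solved by Bessel functions of the single curvature invariant, and they asked how far this mechanism extends. The class A Types VI and VII were treated in \cite{CKP}; the diagonal models had been studied earlier in \cite{ATU}. A recent account of conditional symmetries for the symmetry reductions of four-dimensional gravity is \cite{TKS}. In one more dimension, the automorphisms and invariants are listed in \cite{CPD}. These works proceed one symmetry type at a time, and we know of no general criterion. Such a criterion cannot come from inspecting tables, since in high dimension there is no list of Lie algebras.

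Here we decide, for every unimodular Lie algebra, whether the mechanism works (Theorem 1). We then construct wave functions for an infinite family of the algebras for which it does (Theorems 2 and 3).

\section{}
Let $\g$ be a real, non-abelian, unimodular Lie algebra of dimension $n\geq3$, and let $\sigma^\alpha$ be the invariant one-forms of its simply connected group. The line element is
\begin{equation}
ds^2=-N^2dt^2+\gamma_{\alpha\beta}(\sigma^\alpha+N^\alpha dt)(\sigma^\beta+N^\beta dt).
\end{equation}
Lowering one index, we regard the momentum $\pi$ as a $\gamma$-symmetric endomorphism of $\g$. The Hamiltonian is $N(\det\gamma)^{-1/2}H_0+N^aH_a$, with
\begin{equation}
H_0=\langle\pi,\pi\rangle-R\det\gamma,\qquad
\langle A,B\rangle=\tr AB-\frac{\tr A\,\tr B}{n-1},
\end{equation}
and $H_a$ proportional to $\tr(\pi\,\mathrm{ad}\,e_a)$. Here $R$ is the scalar curvature of $\gamma$. On symmetric endomorphisms the form $\langle\,,\rangle$ is Lorentzian, and vectors of negative norm are called timelike.

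If $A$ is an automorphism of $\g$, then $\hat A=|\det A|^{-1/(n-1)}A$ preserves $R\det\gamma$. Like every linear map, it preserves the kinetic term. Each derivation $D$ of $\g$ therefore gives a first integral, linear in the momenta,
\begin{equation}
T_D=2\langle D,\pi\rangle .
\end{equation}
Inner derivations give the $H_a$. For Type II, the remaining ones give the quantities $\widetilde E_I$ and $T$ of \cite{CP}, whose last integral $\Omega$ is a combination of these and the $H_a$. Following \cite{CP}, we set all the $T_D$ to zero, and require the wave function to be invariant under all the $\hat A$.

Suppose that some derivation has non-zero trace. Then every orbit of the $A$'s, and every orbit of the $\hat A$'s, meets $\det\gamma=1$ in one orbit of the automorphisms with $|\det A|=1$. An invariant wave function thus defines a function on metrics modulo automorphisms. For nilpotent $\g$ this quotient is exactly the space of geometries \cite{Wi}, so the function is G.C.T. invariant.

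The character of the reduced equation is read off from
\begin{equation}
\mathcal N_\gamma=\{\pi:\ T_D=0\ \text{for all derivations } D\}.
\end{equation}
At a generic $\gamma$ this is the cotangent space of the reduced configuration space, and $\langle\pi,\pi\rangle$ on it is the principal symbol, for any factor ordering. We call $\g$ \emph{elliptic} at $\gamma$ if this form is positive definite, \emph{parabolic} if it is non-negative and degenerate, and \emph{hyperbolic} if it takes negative values.

The space $\mathcal N_\gamma$ is the orthogonal complement of the space $\mathcal S_\gamma$ of symmetric parts $D^+$ of derivations. Hence $\g$ is elliptic at $\gamma$ exactly when $\mathcal S_\gamma$ contains a timelike vector. It is parabolic exactly when $\mathcal S_\gamma$ contains a non-zero null vector but no timelike one.

When $\g$ is two-step nilpotent, with centre $\mathfrak z$, we write
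\begin{equation}
Z=[\g,\g],\quad V=\g/\mathfrak z,\quad p=\dim Z,\quad q=\dim V,\quad l=n-p-q .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it
\begin{itemize}
\item[(a)] If $\g$ is two-step nilpotent and $(p-1)(q-4)<4$, it is elliptic at every metric.
\item[(b)] Let $\g$ have an abelian ideal of codimension one. It is elliptic at every metric if it is nilpotent, and parabolic at every metric otherwise.
\item[(c)] Let $\g$ be two-step nilpotent with $(p,q)=(2,8)$, $(3,6)$ or $(5,5)$, that is, $(p-1)(q-4)=4$. It is elliptic at every metric if some derivation has $q\tr_ZD\neq2p\tr_VD$, and parabolic at every metric otherwise.
\item[(d)] Every other $\g$ is hyperbolic on a non-empty open set of metrics.
\end{itemize}}

We first prove (a) and (c). Given $\gamma$, put $\delta=(q+4p)/(q+2p)$. Let $D_0$ equal $1$ on $\mathfrak z^\perp$, $\delta$ on $\mathfrak z\cap Z^\perp$ and $2$ on $Z$. It is a symmetric derivation with $\tr D_0^2=\delta\tr D_0$, and so
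\begin{equation}
\langle D_0,D_0\rangle=\frac{\tr D_0}{(n-1)(q+2p)}\,\big[(p-1)(q-4)-4\big].
\end{equation}
This proves (a). In case (c), $D_0$ is null and $\tr D_0=(n-1)\delta$. The space $\mathcal S_\gamma$ then contains a timelike vector if and only if it is not orthogonal to $D_0$. Every derivation preserves $Z$ and $\mathfrak z$, so that
\[
\langle D_0,D^+\rangle=\frac{q\tr_ZD-2p\tr_VD}{q+2p},
\]
and (c) follows.

For (b) we need an elementary remark. Suppose that $d\in\mathbb R^n$ satisfies
\begin{equation}\label{causal}
\sum d_i>0,\qquad (n-1)\sum d_i^2\leq\Big(\sum d_i\Big)^2 .
\end{equation}
If some $d_j\leq0$, we drop it from the sum and apply the Cauchy-Schwarz inequality. This shows that equality holds in (\ref{causal}), that $d_j=0$, and that the other entries are equal. In all other cases every $d_i$ is positive.

Let $I$ be the abelian ideal and $e_0$ its unit normal. The orthogonal projection $D_0$ on $I$ is a null derivation, so $\g$ is never hyperbolic. If $\g$ is nilpotent, a Jordan basis of $B=\mathrm{ad}\,e_0|_I$ provides a diagonal $X$ with $[X,B]=B$. The map $D$ with $De_0=e_0$ and $D|_I=X$ is a derivation, and $\langle D_0,D^+\rangle=-1$. Hence $\g$ is elliptic.

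Conversely, let $D^+$ be timelike, with positive trace. By Schur's inequality, the real parts of the eigenvalues of $D$ satisfy (\ref{causal}) strictly. They are therefore positive. Since they grade $\g$, it is nilpotent. This proves (b).

The proof of (d) takes three steps. Assume that $\g$ is not hyperbolic on any non-empty open set. ``Generic'' will mean ``in a non-empty Zariski open set'', so that finitely many generic conditions can be met together.

\medskip\noindent\emph{Step 1. There is a vector $d$ obeying (\ref{causal}) such that a generic complete flag $F_1\subset\dots\subset F_n=\g$ is preserved by a diagonalizable derivation with eigenvalue $d_i$ on $F_i/F_{i-1}$.}

We use the link between highest weights and the moment map, due to Mumford and Brion \cite{MB}; the part needed is proved here. Let $C(e)$ denote the structure constants in a basis $e$, and let $\mathcal O$ be the complex Zariski closure of the set of all $C(e)$. Consider the non-zero polynomial functions $f$ on $\mathcal O$ which are unchanged by $e_j\to e_j+\sum_{i<j}u_{ij}e_i$ and are multiplied by $\prod t_i^{w_i}$ under $e_i\to t_ie_i$. Let $\Lambda\subset\mathbb R^n$ be the real span of their weights $w$. We claim that
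\begin{equation}\label{Lam}
\sum w_i^2\geq\Big(\sum w_i\Big)^2\qquad\text{for all } w\in\Lambda .
\end{equation}

Write $w=\sum_j c_jw^{(j)}$, with $w^{(j)}$ the weight of $f_j$. Each $f_j$ is the highest weight vector of an irreducible $GL(n)$-module of functions. Give this module a Hermitian norm for which symmetric matrices are self-adjoint and $O(n)$ is unitary. Evaluating an orthonormal basis of weight vectors at $C(e)$ yields a non-zero vector $v_j(e)$.

The function $\sum_jc_j\log\|v_j(e)\|$ depends only on the metric for which $e$ is orthonormal. Its derivative along $e\exp(tX)$ is $\tr(\Xi X)$, for a symmetric matrix $\Xi$. Automorphisms do not change $C(e)$, so $\tr(\Xi D)=0$ for every derivation. Hence $\pi=\Xi-(\tr\Xi)\,\mathrm{Id}$ lies in $\mathcal N_\gamma$, and
\[
\langle\pi,\pi\rangle=\tr\Xi^2-(\tr\Xi)^2 .
\]
Choose $e$ with all $f_j(C(e))\neq0$, and follow the bases $(t^ne_1,t^{n-1}e_2,\dots,te_n)$ as $t\to\infty$. The highest weight component dominates each $v_j$, and so $\Xi\to\mathrm{diag}(w)$. If (\ref{Lam}) failed, $\langle\pi,\pi\rangle$ would be negative at some metric, and by continuity on an open set. This proves the claim.

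The Lorentzian form in (\ref{Lam}) is dual to $\sum d_i^2-(\sum d_i)^2/(n-1)$. The annihilator of $\Lambda$ therefore contains a vector $d$ obeying (\ref{causal}). The vector field of $\mathrm{diag}(d)$ on $\mathcal O$ annihilates every polynomial invariant of the unipotent triangular group, since such an invariant is a sum of weight vectors.

We now apply Rosenlicht's theorem \cite[Theorems 2.3 and 3.3]{PV}. For a unipotent group acting on an irreducible complex affine variety, the tangent space to the orbit of a generic point is the common kernel of the differentials of the polynomial invariants. Thus, for a generic basis, there is a strictly upper triangular $u$ such that $\mathrm{diag}(d)+u$ is a derivation. This is a real linear equation for $u$, so $u$ may be taken real. The semisimple part of this derivation is the one required. We call it $D$.

\medskip\noindent\emph{Step 2. Either $\g$ has an abelian ideal of codimension one, or it is two-step nilpotent.}

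If some $d_j\leq0$, the remark after (\ref{causal}) shows that the non-zero eigenspace of $D$ is an abelian ideal of codimension one. Let all $d_i$ be positive, and suppose that $[x,[x,y]]$ does not vanish identically.

For a generic flag, $[F_1,F_2]$ and $[F_1,[F_1,F_2]]$ are then eigenlines of $D$, with eigenvalues $d_1+d_2$ and $2d_1+d_2$. These numbers exceed $d_1$ and $d_2$, so neither line lies in $F_2$. Consequently neither lies in a generic $F_{n-1}\supset F_2$. Both eigenvalues then equal $d_n$, which contradicts $d_1>0$.

So $[x,[x,y]]=0$ identically. Polarization shows that $[x,[y,z]]$ is totally antisymmetric, and the Jacobi identity makes it zero.

\medskip\noindent\emph{Step 3. If $\g$ is two-step nilpotent and has no abelian ideal of codimension one, then $(p-1)(q-4)\leq4$.}

We may assume $p\geq2$ and $q\geq5$. The bracket identifies $Z^*$ with a $p$-dimensional space $Y$ of two-forms on $V$, with no common kernel. A linear space of decomposable two-forms either has a common linear factor or involves only three covectors. The first case gives an abelian ideal of codimension one, and the second gives $q\leq3$. Hence $Y$ contains a form of rank at least four.

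A generic flag of $\g$ induces generic flags $V_1\subset V_2\subset\cdots$ in $V$ and $Y_1\subset Y_2\subset\cdots$ in $Y$, both preserved by $D$. Choose adapted eigenbases $x_i$ and $\omega_j$, with eigenvalues $a_i$ and $\beta_j$. Then
\begin{equation}\label{rel}
\omega_j(x_i,x_{i'})\neq0\quad\Longrightarrow\quad\beta_j=a_i+a_{i'} .
\end{equation}
Generic flags have the following three properties.

(i) \emph{The common kernel of $Y_t$ has codimension $\kappa_t\geq\min(q,t+3)$.} Indeed $\kappa_1\geq4$, and a further generic form reduces the common kernel as long as this is non-zero.

(ii) \emph{If $t\geq2$ and $5\leq r\leq\kappa_t$, then $Y_t$ has no common kernel on $V_r$.} Start from a complement $W$ of the common kernel, and descend through generic hyperplanes. Two linear maps of rank at least two, whose values are dependent at every point, are proportional. So the $x\in W$ with $\dim\{\omega(x,\cdot):\omega\in Y_t\}\leq1$ form a proper algebraic cone. If $x$ is a common null vector on a hyperplane $\ker\varphi$, then $x$ lies in this cone and determines the line $\mathbb R\varphi$. By dimension, a generic hyperplane has no such vector. Two independent forms also stay independent on it, so the descent continues.

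(iii) \emph{If $r\geq2$ and $t=\min(p,r-1)$, the restriction of $Y_t$ to $V_r$ is injective.} It suffices to show that $\dim[V_r,V_r]$, which is $1$ for $r=2$, increases strictly with $r$ until it reaches $p$. If it does not increase at $r$, then $[V,V_r]\subset[V_r,V_r]$ for generic $V_r$. The map $V_r\mapsto[V_r,V_r]$ then has zero derivative and is locally constant. Its value contains the brackets of an open set of pairs of vectors, and so it is $Z$.

We show next that $D$ is a scalar on $V_5$. There $\omega_1$ has rank four, with a kernel line $L$ transverse to $V_4$. Let $\Pi=V_2$, let $\Pi'$ be its $\omega_1$-orthogonal complement in $V_4$, and let $\ell'=\Pi'\cap V_3$. All these spaces are $D$-invariant. Consider the open conditions
\begin{equation}\label{four}
\omega_2(L,V_1)\neq0,\quad\omega_2(L,\ell')\neq0,\quad\omega_2(V_1,\ell')\neq0,\quad
\det\omega_2|_{\Pi\times\Pi'}\neq0 .
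\end{equation}
They are unaffected by adding a multiple of $\omega_1$ to $\omega_2$.

To see that they can be met, let $y_5$ span $L$. By (i) and (ii), the covector $\omega_2(y_5,\cdot)$ is non-zero on $V_5$. The symplectic group is transitive on non-zero covectors, so $V_5$ has a basis in which
\[
\omega_1=y^1\wedge y^2+y^3\wedge y^4,\qquad\omega_2(y_5,\cdot)=y^1+y^3 .
\]
Add a multiple of $y_5$ to $y_1$, so as to make $\omega_2(y_1,y_3)\neq0$. Then add $\theta y_5$ to both $y_2$ and $y_4$. The determinant in (\ref{four}) becomes $\theta^2+O(\theta)$, and the flag of the new basis satisfies (\ref{four}) for large $\theta$.

Hence (\ref{four}) holds generically. Together with the non-degeneracy of $\omega_1$ on $\Pi$ and $\Pi'$, it gives
\[
\beta_1=a_1+a_2=a_3+a_4,\qquad\beta_2=a_1+a_5=a_3+a_5=a_1+a_3,
\]
and $2\beta_2=a_1+a_2+a_3+a_4$. It follows that $a_1,\dots,a_5$ have a common value $a$.

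Suppose now that $D=a$ on $V_r$, with $5\leq r<q$, and put $t=\min(p,r-1)$. By (iii) and (\ref{rel}), $\beta_1=\dots=\beta_t=2a$. By (i), or because $Y_p=Y$, we have $\kappa_t\geq r+1$. By (ii), $\omega_j(x_{r+1},x_i)\neq0$ for some $j\leq t$ and $i\leq r$, and thus $a_{r+1}=a$.

By induction, $D=a$ on $V$, and therefore $D=2a$ on $Z$. Whatever its other $l$ eigenvalues are, the Cauchy-Schwarz inequality gives
\[
\Big(\sum d_i\Big)^2\leq\Big[\frac{(q+2p)^2}{q+4p}+l\Big]\sum d_i^2 .
\]
Comparison with (\ref{causal}) yields $(p+q-1)(q+4p)\leq(q+2p)^2$, which is $(p-1)(q-4)\leq4$. Theorem 1 is proved.

\medskip
We turn to the wave functions of the algebras in case (a). Take an orthonormal frame adapted to $Z\subset\mathfrak z\subset\g$, with the vectors of $Z$ first, and put
\begin{equation}
c(\gamma)=\sqrt{\det\gamma}\;\big(C^{h}_{ij}\big)\in\Lambda^2(\mathbb R^{q})^*\otimes\mathbb R^p,\qquad
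|c|^2=\sum_{i<j,\,h}(c^h_{ij})^2 .
\end{equation}
This tensor is defined up to $O(q)\times O(p)$, and is unchanged by every $\hat A$. As $\gamma$ varies, it runs over one orbit of $GL(q)\times GL(p)$. The potential is $-R\det\gamma=|c|^2/2$. We look for $\Psi=J(c)$, with $J$ invariant under $O(q)\times O(p)$.

Let $\Lf_{\alpha\beta}$ generate the change of frame $e_\beta\to e_\beta+te_\alpha$. The Laplacian of the supermetric is given by
\begin{equation}\label{Lap}
4\Delta=\sum_{\alpha,\beta}\Lf_{\alpha\beta}\Lf_{\beta\alpha}-\frac1{n-1}\Big(\sum_\alpha\Lf_{\alpha\alpha}\Big)^2 .
\end{equation}
The adapted frame has three blocks, of sizes $p$, $l$, $q$. The block unipotent maps are automorphisms of determinant one. So, for $\alpha<\beta$ in different blocks, $\Lf_{\alpha\beta}\Lf_{\beta\alpha}\Psi=0$ at an adapted frame, and the pair contributes $-(\Lf_{\alpha\alpha}-\Lf_{\beta\beta})$ to (\ref{Lap}).

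Let $\E=c\cdot\partial/\partial c$. The dilations of the three blocks act as $-(p+1)\E$, $-l\E$ and $(2-q)\E$. The pairs just considered then add up to $(q+2p+3l)\E$, and the coefficient of $\E^2$ is
\begin{equation}\label{k}
k=\frac{(p+1)^2}{p}+l+\frac{(q-2)^2}{q}-(n-1)=\frac4q+\frac1p-1 .
\end{equation}
It is positive exactly when $(p-1)(q-4)<4$. Let $\Theta$ be the Casimir operator of $\mathfrak{sl}(q)\oplus\mathfrak{sl}(p)$ for the trace form, acting on functions of $c$. The Wheeler-DeWitt equation becomes
\begin{equation}\label{WDW}
\big(\Theta+k\E^2+b\,\E-2|c|^2\big)J=0 ,
\end{equation}
with $b=q+2p+3l$. The usual ordering ambiguity in the volume adds a multiple of $\sum\Lf_{\alpha\alpha}=-(n-1)\E$. We therefore let $b$ be any real number. The equation of \cite{CP} is the case $p=1$, $q=2$, $b=0$, up to a constant rescaling of $c$.

To solve (\ref{WDW}), take the chains $A_{q-1}$ and $A_{p-1}$. Join an extra node $\alpha_0$ to the second node of the first chain and to the first node of the second, where these nodes exist. With roots of square length $2$, the component of $\alpha_0$ orthogonal to the two chains has square length
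\[
2-\frac{2(q-2)}{q}-\frac{p-1}{p}=k .
\]
So in case (a) the graph is a Dynkin diagram. The component containing $\alpha_0$ is as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
$(p,q)$&$(1,2)$&$(p,3)$&$(p,4)$&$(1,q\geq4)$&$(2,5)$&$(2,6),(3,5)$&$(2,7),(4,5)$\\ \hline
&$A_1$&$A_{p+2}$&$D_{p+3}$&$D_q$&$E_6$&$E_7$&$E_8$
\end{tabular}
\end{center}

Let $G$ be the split real group of the diagram, taken simply connected as an algebraic group, and let $G_c$ be its maximal compact subgroup. Grade the Lie algebra, $\mathfrak G=\bigoplus\mathfrak G_j$, by the coefficient of $\alpha_0$. The grading element $h$ corresponds to the fundamental weight $\varpi$ of $\alpha_0$, and $(h,h)=1/k$.

We have $\mathfrak G_0=\mathfrak{sl}(q)\oplus\mathfrak{sl}(p)\oplus\mathbb Rh$. The module $\mathfrak G_1$ is irreducible with lowest weight $\alpha_0$, so $\mathfrak G_1^*$ is identified with the space of the $c$'s. In this identification the Chevalley root vectors are orthonormal.

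Let $U$ be the unipotent group with Lie algebra $\bigoplus_{j>0}\mathfrak G_j$, and let $\nu=\sum_{j>0}j\dim\mathfrak G_j$. For $u\in U$, write $c(u)$ for the value of $c$ on the $\mathfrak G_1$ component of $\log u$. Finally, let $v$ be a unit lowest weight vector in the irreducible representation of lowest weight $-\varpi$, with its $G_c$-invariant norm. We define
\begin{equation}\label{J}
J_s(c)=\int_U\|u^{-1}v\|^{-ks}\,e^{-ic(u)}\,du .
\end{equation}
This is an integral of Jacquet's type \cite{Ja}.

\medskip\noindent{\bf Theorem 2.} {\it Let $\g$ be as in Theorem 1(a), and let $b$ be real. The integral (\ref{J}) converges for large $\operatorname{Re}s$. As a distribution on the orbit of $c$, it continues meromorphically to all $s$. Its leading Laurent coefficient at $s=\frac12(\nu-b/k)$ is a non-zero, real analytic solution of (\ref{WDW}), invariant under all the $\hat A$.}

\medskip
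The proof is as follows. The group $U$ acts freely on $v$, and orbits of unipotent groups are closed. The exponential coordinates of $u$ are therefore polynomials in $u^{-1}v$. Hence the polynomial $P(u)=\|u^{-1}v\|^2\geq1$ grows at least like a positive power of $|\log u|$. For large $\operatorname{Re}s$, this gives convergence and justifies the differentiations below.

The group $G_c$ preserves the norm, so $J_s$ is invariant under $SO(q)\times SO(p)$. The diagonal matrices of signs in $O(q)\times O(p)$ act on $\mathfrak G_1$ through a sign character of the root lattice. Such a character defines an automorphism of $U$ which preserves $P$ and $du$. So $J_s$ is invariant under $O(q)\times O(p)$.

The Casimir operator of $G$ is
\[
\Theta_G=\Theta+kh^2+\sum_\alpha(E_\alpha F_\alpha+F_\alpha E_\alpha),
\]
where the sum runs over the roots of positive degree. Here $E_\alpha-F_\alpha$ is tangent to $G_c$, and $\sum_\alpha[E_\alpha,F_\alpha]=k\nu h$. Consider the points $g_0=e^{th}g'$, with $g'$ in the subgroup generated by $\mathfrak{sl}(q)\oplus\mathfrak{sl}(p)$.

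The function $\phi(g)=\|g^{-1}v\|^{-ks}$ is right invariant under $G_c$ and left invariant under the group opposite to $U$. It also satisfies $\phi(g_0g)=e^{-st}\phi(g)$. At $g_0$, the operator $\Theta_G$ thus acts on $\phi$ as $kh^2+k\nu h$. The Iwasawa decomposition then gives $\Theta_G\phi=ks(s-\nu)\phi$ everywhere. The same eigenvalue equation holds for
\[
f(g)=\int_U e^{-ic_0(u)}\phi(ug)\,du ,
\]
where $c_0$ is any fixed tensor.

Now $f(ug)=e^{ic_0(u)}f(g)$, and $F_\alpha f=E_\alpha f$. Put $c=c_0\circ\mathrm{Ad}\,g_0$. At $g_0$ we obtain
\[
\Theta_Gf=\big(\Theta+kh^2-k\nu h-2|c|^2\big)f .
\]
The substitution $u\to g_0ug_0^{-1}$ gives $f(g_0)=e^{(\nu-s)t}J_s(c)$, so $h$ acts on $J_s$ as $\E+\nu-s$. The constant terms cancel, and we are left with
\begin{equation}\label{Js}
\big(\Theta+k\E^2+k(\nu-2s)\E-2|c|^2\big)J_s=0 .
\end{equation}

For the continuation we use Bernstein's method \cite{Be}. Write $c=c(y)$, where $y$ is a pair of matrices of sizes $q$ and $p$ acting on the structure constants. Then $c(y)$ is a polynomial, and the invertible pairs parametrize the orbit. Put $z=ks/2$.

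Two standard results are needed \cite{Be,Co}. First, the module
\[
\mathbb C(z)[u,y,P^{-1}]\,P^{-z}e^{-ic(y)(u)}
\]
is holonomic over the Weyl algebra in $(u,y)$ with coefficients in $\mathbb C(z)$. Second, the quotient of a holonomic module by the $u$-derivatives is holonomic over the Weyl algebra in $y$, and so has finite length.

In this quotient, consider the submodules generated by the classes of $P^{-z-j}e^{-ic(y)(u)}$ with $j\geq j_0$. They decrease with $j_0$, and must stabilize. We shift $z$, clear denominators, and integrate over $u$ for large $\operatorname{Re}z$. The result is
\[
B(z)\,J_s=\sum_{j=1}^{r}Q_j(z,y,\partial_y)\,J_{s+2j/k},
\]
with $B$ a non-zero polynomial and $Q_j$ differential operators with polynomial coefficients. Iterating this relation continues $J_s$ meromorphically, as a distribution in $y$.

On the invertible pairs $J_s$ is not identically zero, because for large real $s$ it has a positive limit as $c\to0$. So it has a non-zero leading Laurent coefficient at every $s$. This coefficient inherits (\ref{Js}), the invariance under $O(q)\times O(p)$, and the invariance under the stabilizer of the structure constants. Since $k>0$, the operator in (\ref{Js}) is elliptic in the directions not covered by these invariances. The coefficient is therefore real analytic. Choosing $s$ with $k(\nu-2s)=b$ proves Theorem 2.

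\medskip
For Type II we have $k=2$, $\nu=1$ and $P=1+u^2$. With $b=0$ we get $s=1/2$ and $J_{1/2}=2K_0(|c|)$, the decaying solution of \cite{CP}.

More can be said when $p=1$ and $q=2m$, that is, for a Heisenberg algebra with any abelian summand. Now $c$ is a non-degenerate antisymmetric matrix, with eigenvalues $\pm i\lambda_1,\dots,\pm i\lambda_m$. At $\det\gamma=1$, the numbers $\lambda_i=e^{x_i}$ are the $m$ true degrees of freedom. Put
\begin{equation}
w=\prod_{i<j}\sinh(x_i-x_j),\quad\varrho^2=\frac{m(m^2-1)}3,\quad
\mathcal H=\sum_{i=1}^m\Big(-\frac{\partial^2}{\partial x_i^2}+e^{2x_i}\Big).
\end{equation}
Let $d\mu=w^2\prod\lambda_i^{b/2}\,d^mx$. As the proof will show, this measure makes the operator in (\ref{WDW}) symmetric.

\medskip\noindent{\bf Theorem 3.} {\it Let $p=1$ and $q=2m$.
\begin{itemize}
\item[(a)] Whenever $\sum_jr_j^2=\varrho^2+mb^2/16$, equation (\ref{WDW}) is solved by
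\begin{equation}\label{det}
\Psi=\frac{\det\big[K_{r_j}(\lambda_i)\big]}{w\,\prod_i\lambda_i^{b/4}} .
\end{equation}
\item[(b)] No non-zero smooth solution of (\ref{WDW}) is square integrable for $d\mu$.
\item[(c)] Take the Laplacian ordering, and impose $T_D=0$ only for traceless $D$. Then the Wheeler-DeWitt equation becomes the Klein-Gordon equation (\ref{KG}) below, with positive mass. Its positive frequency solutions evolve unitarily in the space of square integrable functions of the geometry.
\end{itemize}}

Here $k=4/q$, so $\Theta+k\E^2$ is the Casimir operator of $\mathfrak{gl}(q)$ acting on two-forms. It is symmetric for the invariant measure $dc/|\mathrm{Pf}\,c|^{2m-1}$. The Jacobian for antisymmetric matrices is $\prod_{i<j}(\lambda_i^2-\lambda_j^2)^2$, so the radial part of this measure is proportional to $w^2d^mx$.

In a basis putting $c$ in normal form, a symmetric matrix $X$ changes $x_i$ at the rate $X_{2i-1,2i-1}+X_{2i,2i}$. The radial symbol is thus $2\delta_{ij}$. By the Vandermonde formula, $w$ is proportional to $\det[e^{(m+1-2j)x_i}]$, whence $\sum\partial_i^2w=\varrho^2w$. Therefore
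\[
\Theta+k\E^2=2w^{-2}\sum_i\partial_i\,w^2\partial_i=2w^{-1}\Big(\sum_i\partial_i^2-\varrho^2\Big)w .
\]
Since $\E=\sum\partial_i$ annihilates $w$, the antisymmetric function $\Phi=w\prod\lambda_i^{b/4}\,\Psi$ obeys
\begin{equation}\label{free}
\Big(\mathcal H+\varrho^2+\frac{mb^2}{16}\Big)\Phi=0 .
\end{equation}
The function $K_r(e^x)$ is an eigenfunction of $-\partial^2+e^{2x}$ with eigenvalue $-r^2$. The determinant in (\ref{det}) is antisymmetric, so the quotient is regular where $w=0$. This gives (a).

The norm of $\Psi$ for $d\mu$ is the ordinary $L^2$ norm of $\Phi$. The operator $\mathcal H$ is essentially self-adjoint, non-negative and without kernel. So (\ref{free}) has no non-zero $L^2$ solution, which gives (b).

In (c), $\Psi$ depends also on $\det\gamma$. Let $\mathcal D=\partial/\partial\log\det\gamma$ at fixed $c$. Each $\Lf_{\alpha\alpha}$ in (\ref{Lap}) acquires the term $-2\mathcal D$, and so $4\Delta$ acquires
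\[
-4\mathcal D\E-\frac{4n}{n-1}\mathcal D^2 .
\]
The mixed term is removed by using $\tau=\log\det\gamma+\sum x_i$ as a coordinate. What is then added to the operator in (\ref{WDW}) is $-\kappa\,\partial_\tau^2+mb\,\partial_\tau$, where $\kappa=2m+4n/(n-1)$. Setting $\Phi=e^{-mb\tau/2\kappa}\,w\prod\lambda_i^{b/4}\,\Psi$, we find
\begin{equation}\label{KG}
\kappa\,\partial_\tau^2\Phi+(2\mathcal H+M^2)\Phi=0,\qquad
M^2=2\varrho^2+\frac{mb^2}{8}\Big(1-\frac{2m}{\kappa}\Big)>0 .
\end{equation}
The positive frequency solutions are
\[
\Phi(\tau)=\exp\big(-i\tau\sqrt{(2\mathcal H+M^2)/\kappa}\,\big)\,\Phi(0),
\]
with $\Phi(0)$ any antisymmetric $L^2$ function, and their norm is constant. The remaining $T_D$ translates $\tau$ at fixed $\lambda_i$, so each slice $\tau=\mathrm{const}$ is a copy of the space of geometries. This proves (c).

\section{}
We have found all the homogeneous vacuum models with a unimodular group for which the automorphism symmetries leave an everywhere elliptic equation on the space of geometries. They are the nilpotent algebras with an abelian ideal of codimension one, the two-step algebras of Dynkin type, and those algebras of the three borderline types that are specified in Theorem 1(c).

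For $n=3$ the theorem recovers the known pattern. Type II is elliptic, Types VI$_0$ and VII$_0$ are parabolic, and Types VIII and IX are hyperbolic. The Type II result is thus the first member of an infinite family, in which the number of true degrees of freedom is unbounded.

One statement of \cite{CP} needs correction. The wave function found there is described as square integrable, for a measure which is $dx$ in our notation. By Theorem 3(b), with $m=1$ and $b=0$, no non-zero combination of $I_0$ and $K_0$ has this property. Indeed, $I_0$ grows at large curvature and $K_0$ diverges logarithmically at small curvature. Normalizable states appear once the last symmetry is used as a time translation, as in Theorem 3(c). That use of a conditional symmetry is due to Ashtekar, Tate and Uggla \cite{ATU}, for diagonal Bianchi models.

Several of the ingredients have a history. The relation between curvature terms and the roots of Kac-Moody algebras is known from cosmological billiards \cite{DHJN}. Toda systems occur in truncations of supergravity \cite{LMMP}, and Kleinschmidt and Nicolai \cite{KN} compare the Wheeler-DeWitt operator of supergravity with Casimir operators, including those of finite dimensional subgroups of $E_{10}$. Reducing a Casimir operator by a character of a unipotent group is Kostant's method for the quantum Toda lattice \cite{Ko}. The passage to free fermions in Theorem 3 is a standard device for radial Laplacians \cite{OP}. Vinberg's graded Lie algebras have been used to classify two-step algebras of small type \cite{GT}. The new results are the classification of Theorem 1, in particular its converse part (d), and the wave functions for the general non-diagonal vacuum models.

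Our classification concerns the symmetries generated by automorphisms, which include all those used in \cite{CP}. It does not exclude first integrals of another origin. Theorem 2 gives one solution for each $b$, and does not cover orderings with an added constant term. Explicit wave functions for the elliptic algebras of Theorem 1(b) and (c) that lie outside case (a) remain to be found.

\end{document}
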